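\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[An explicit Fermat theorem]{An explicit Fermat theorem over totally real fields of odd narrow class number}
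\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a totally real field of degree $d$ and odd narrow class number, in which $2$ is totally ramified. We show that if $x^p+y^p+z^p=0$ has a non-trivial solution in $K$ whose Frey curve is modular, then $p\leq C_d\,|\zeta_K(-1)|$, with an explicit constant $C_d$. This bound is polynomial in the discriminant, whereas the usual elimination of newforms gives an exponential one. For cubic fields of narrow class number $1$, it yields Fermat's Last Theorem for $p>33\,|\zeta_K(-1)|$. For the layer of degree $d\geq 4$ of the cyclotomic $\Z_2$-extension of $\Q$, it yields the theorem for $p>(2d)^{9d/2}$. Both statements are unconditional. The proof eliminates all newforms at once, by means of a linear relation among Hecke eigenvalues which the Frey curve violates modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

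Throughout, $K$ is a totally real number field of degree $d\geq 2$. We write $O_K$ for its ring of integers, $\fd$ for its different, $D_K$ for its discriminant, and $h_K$, $h_K^+$ for its class number and narrow class number. For a prime $p\geq 5$, consider the curve
$$F_p : x^p+y^p+z^p=0 .$$
We call $F_p(K)$ trivial if each of its points has a zero coordinate. This is expected to hold for all $p$ beyond some bound depending on $K$, a statement known as the asymptotic Fermat theorem over $K$.

Freitas and Siksek extended the method of Wiles to this setting and gave a criterion in terms of $S$-unit equations (\cite{FS}). The asymptotic theorem has since been proved for many families of fields; see \cite{FKS} and, recently, \cite{Quad} and \cite{Sahoo}. To settle Fermat's equation over a given field, one also needs to know how large the bound is. We study this question under the hypothesis
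$$\textbf{(H)}\qquad 2O_K=\LL^d \ \text{ for a prime ideal } \LL,\quad \text{and}\quad h_K^+ \text{ is odd}.$$

\subsection{The work of Kraus}
Let $\calH$ be the set of Hilbert newforms over $K$ of parallel weight $2$, level $\LL$ and trivial character. In \cite{Kraus}, Kraus introduced the following condition.

\smallskip
\textbf{(C)} Every $\ff\in\calH$ with rational coefficients has an eigenvalue $a_\fq(\ff)\not\equiv\Norm(\fq)+1 \pmod 4$ at some prime $\fq\neq\LL$.
\smallskip

When $2$ is totally ramified and $h_K^+=1$, he showed that \textbf{(C)} implies the asymptotic theorem, and he asked whether \textbf{(C)} always holds. Freitas, Kraus and Siksek answered this question and proved the asymptotic theorem under \textbf{(H)} (\cite{FKS}). Kraus also obtained explicit exponent bounds for seven fields of degree at most $8$, by computing $\calH$ for each of them.

\subsection{The size of the exponent}
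Put
$$Z_K=|\zeta_K(-1)|=(2\pi^2)^{-d}D_K^{3/2}\,\zeta_K(2).$$
When $2$ is totally ramified we have $\zeta_K(2)\leq\frac43(\pi^2/8)^d$, so that
\begin{equation}\label{ZK}
Z_K\leq \tfrac43\,16^{-d}D_K^{3/2}.
\end{equation}
For fixed $d$, the cardinality of $\calH$ grows like $Z_K$. In \cite{FS}, \cite{Kraus} and \cite{FKS}, a form $\ff$ with irrational coefficients is discarded by showing that $p$ divides the norm of a non-zero integer of its coefficient field $\Q_\ff$. The degree of this field can be as large as $|\calH|$. Unless the forms are actually computed, the resulting bound for $p$ is therefore exponential in $Z_K$.

We prove a bound which is \emph{linear} in $Z_K$. It requires no computation of newforms, units or $S$-unit equations. The qualitative statement under \textbf{(H)} is that of \cite{FKS}; the bound is what is new here. We do not prove the asymptotic theorem for all totally real fields, and our bound in the $\Z_2$-extension is not uniform in the layer.

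\subsection{The method}
Restricting a form of $\calH$ to the diagonal gives a cusp form of weight $2d$ on $\Gamma_0(2)$, in a space which does not depend on $K$. Hence the eigenvalues of all the forms of $\calH$ satisfy a common linear relation with small integer coefficients.

Evaluate this relation on the Frobenius traces of the Frey curve. By level lowering, the result is a multiple of $p$. Because the curve has rational $2$-torsion, the result has the same parity as the value of the relation on an Eisenstein series. That value is given by $\zeta_K(-1)$, and under \textbf{(H)} it is odd. So $p$ divides a non-zero integer of small size.

Diagonal restriction of Eisenstein series is Siegel's method for computing zeta values (\cite{Siegel}), and Serre used it to study their denominators (\cite{Serre}). The principle that constant terms obstruct Eisenstein congruences is due to Mazur (\cite{Mazur}).

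\bigskip
{\large\textbf{Part 1. Statement of the results}}

\section{The effective Fermat theorem}

Set
$$c_3=33,\qquad c_5=4365,\qquad c_d=(5d)^{3d}\ \text{ for } d\neq 3,5 .$$
Let $g\leq d$ be the number of primes of $K$ above $3$, and put
$$b_K=\begin{cases}\bigl(1+3^{d/2}\bigr)^2 & \text{if } h_K=1,\\[2pt] \max\bigl\{65(2d)^6,\ (1+3^d)^{2^g}\bigr\} & \text{otherwise}.\end{cases}$$
Note that $b_K$ is bounded in terms of $d$ alone.

\begin{theorem}\label{main}
Assume \textup{\textbf{(H)}}. Let $(a,b,c)\in F_p(K)$ with $abc\neq0$, and suppose that the elliptic curve $y^2=x(x-a^p)(x+b^p)$ is modular. Then
$$p\leq\max\{b_K,\ c_dZ_K\}.$$
\end{theorem}

By \cite{FLS}, the modularity assumption can fail for only finitely many $j$-invariants in $K$. The next two statements involve no such assumption.

\begin{theorem}\label{cubic}
Let $K$ be a totally real cubic field with $h_K^+=1$ in which $2$ is totally ramified. Then $F_p(K)$ is trivial for every prime $p\geq5$ outside the range
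$$13\leq p\leq 33\,Z_K .$$
In particular, it is trivial for $p>D_K^{3/2}/93$.
\end{theorem}

For $D_K=148$ we have $Z_K=1/3$, so the range is empty; this recovers one case of \cite[Th.~6]{Kraus}. The eighty cubic fields tabulated in \cite{Kraus} have $D_K<21000$, so $F_p(K)$ is trivial for all of them when $p>33000$.

For $n\geq0$, let $K_n=\Q(\mu_{2^{n+2}})^+$ be the $n$-th layer of the cyclotomic $\Z_2$-extension of $\Q$.

\begin{theorem}\label{tower}
Let $n\geq2$ and $d=2^n$. Then $F_p(K_n)$ is trivial for every prime
$$p>(2d)^{9d/2}=(2D_{K_n})^{9/2}.$$
\end{theorem}

For $n\leq 3$, sharper results are known from computations with newforms (\cite{JM}, \cite[Th.~9]{Kraus}).

\section{The condition \textbf{(C)}}

The same relation gives a strong and effective form of \textbf{(C)}, valid for irrational forms as well.

\begin{theorem}\label{condC}
Assume \textup{\textbf{(H)}}. Let $\ff\in\calH$ and let $\fl$ be a prime of $\Q_\ff$ above $2$. There is a prime $\fq\neq\LL$ of $K$ such that
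$$\Norm(\fq)<D_K\qquad\text{and}\qquad a_\fq(\ff)\not\equiv0\pmod\fl .$$
\end{theorem}

\bigskip
{\large\textbf{Part 2. A linear relation among Hecke eigenvalues}}
\medskip

From now on we assume \textbf{(H)}. Let $r=v_2(d)$, and let $N$ be the least power of $2$ (possibly $1$) such that $N\geq\lfloor d/2\rfloor$. Then
\begin{equation}\label{N}
r\leq N\leq d-1\qquad\text{and}\qquad 0\leq 2N+1-d\leq d-1 .
\end{equation}
Put $\kappa=2^{-d}\zeta_K(-1)$. We show in the Appendix that
\begin{equation}\label{kappa}
v_2(\kappa)=-3-r .
\end{equation}

\section{Modular forms on $\Gamma_0(2)$}

For a modular form $f$ of weight $k$, write $f[0]$ for the constant term of $z^{-k}f(-1/z)$. Let $E_k$ be the Eisenstein series of level one and weight $k$ with constant term $1$. Let $\sigma'(n)$ be the sum of the odd divisors of $n$. The ring of modular forms on $\Gamma_0(2)$ is $\C[X,Y]$, where
\begin{align*}
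X&=2E_2(2z)-E_2(z)=1+24\sum_{n\geq1}\sigma'(n)q^n,\\
Y&=\frac{E_4(z)-E_4(2z)}{240}=q\prod_{n\geq1}\frac{(1-q^{2n})^8}{(1-q^{2n-1})^8}=q+8q^2+28q^3+\cdots
\end{align*}
have weights $2$ and $4$. We have $X[0]=-1/2$ and $Y[0]=1/256$.

Put $u=Y/X^2=q+\cdots$, so that $\Z[[q]]=\Z[[u]]$. For $f=\sum f_nq^n\in\C[[q]]$, define
$$\lambda(f)=\text{the coefficient of } u^N \text{ in }\ \frac{f}{X^d(1-64u)} .$$
Then $\lambda(f)=\sum_{n=0}^N\lambda_nf_n$ for certain integers $\lambda_n$ depending only on $d$, with $\lambda_N=1$.

\begin{lemma}\label{vanish}
If $f$ is a modular form of weight $2d$ on $\Gamma_0(2)$, then $\lambda(f)=64^N(-2)^df[0]$. In particular, $\lambda$ vanishes on cusp forms.
\end{lemma}

\begin{proof}
We have $f=X^dP(u)$ for a polynomial $P$ of degree at most $\lfloor d/2\rfloor\leq N$. Hence $\lambda(f)=64^NP(1/64)$. The values of $X[0]$ and $Y[0]$ give $f[0]=(-1/2)^dP(1/64)$.
\end{proof}

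\begin{lemma}\label{parity}
We have $v_2(\lambda_0)=3+r$.
\end{lemma}

\begin{proof}
Write $X=1+8\Phi$ with $\Phi\in u\Z[[u]]$. The coefficient of $q^n$ in $\Phi$ is odd exactly when $n$ is a power of $2$ times an odd square. The coefficient of $q^n$ in $Y$ is the sum of $e^3$ over the divisors $e$ of $n$ with $n/e$ odd, and this is odd exactly when $n$ is an odd square. Since $u\equiv Y\pmod 2$, it follows that
$$\Phi\equiv u+u^2+u^4+u^8+\cdots\pmod2 .$$
For $j\geq2$ we have $v_2\bigl(\binom{-d}{j}8^j\bigr)\geq r-v_2(j)+3j\geq r+4$. Therefore
$$X^{-d}\equiv1-8d\,\Phi\pmod{2^{4+r}}.$$
Write $X^{-d}=\sum x_ju^j$. Then $2^{3+r}$ divides $x_j$ for all $j\geq1$, and $v_2(x_N)=3+r$ because $N$ is a power of $2$. Finally $\lambda_0=\sum_{j=0}^N64^{N-j}x_j$, and $6N\geq4+r$ by \eqref{N}. So $\lambda_0\equiv x_N\pmod{2^{4+r}}$.
\end{proof}

\begin{lemma}\label{size}
The integer $\lambda_n$ is the coefficient of $q^{-n}$ in $X^{2N+1-d}\,Y^{-N}$. Moreover
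$$\sum_{n=1}^N|\lambda_n|\leq\frac{137^{d-1}}{99}.$$
\end{lemma}

\begin{proof}
Let a prime denote the derivation $q\,d/dq$. The series $X^3u'=XY'-2X'Y=q+\cdots$ is a multiple of a Rankin--Cohen bracket, hence a cusp form of weight $8$ on $\Gamma_0(2)$. The space of these forms is spanned by $Y(X^2-64Y)$. Thus $u'=Xu(1-64u)$, and
$$\lambda(f)=\mathop{\rm Res}_{u=0}\frac{f\,du}{X^d(1-64u)u^{N+1}}=\mathop{\rm Res}_{q=0}\,fX^{1-d}u^{-N}\frac{dq}{q}.$$
This proves the first assertion.

On the circle $|q|=1/100$ we have $|X|<1.25$ and $|q/Y|<1.09$. Cauchy's inequality and \eqref{N} give $|\lambda_n|\leq100^{N-n}\,1.37^{d-1}$. Summing over $n\geq1$ gives the second assertion.
\end{proof}

\section{Restriction to the diagonal}

For a non-zero ideal $\fn$ of $O_K$, put
$$\sigma(\fn)=\sum_{\fa\mid\fn}\Norm(\fa),\qquad\sigma^*(\fn)=\sum_{\fa\mid\fn,\ \LL\nmid\fa}\Norm(\fa).$$
Let $\calN$ be the finite set of totally positive $\nu\in\fd^{-1}$ such that $\Tr\nu\leq N$ and $\lambda_{\Tr\nu}\neq0$. By the arithmetic-geometric mean inequality,
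\begin{equation}\label{norms}
\Norm(\nu\fd)\leq(N/d)^dD_K<D_K\qquad(\nu\in\calN).
\end{equation}
For any function $A$ on the non-zero ideals of $O_K$, define
$$\Lambda(A)=\sum_{\nu\in\calN}\lambda_{\Tr\nu}\,A(\nu\fd).$$
Put also
$$W_K=\sum_{\nu\in\calN}|\lambda_{\Tr\nu}|\,\sigma^*(\nu\fd).$$

\begin{proposition}\label{relation}
1) Let $\ff$ be a Hilbert newform of parallel weight $2$ and level $\LL$, whose central character is unramified at all finite places. Then $\Lambda\bigl(\fn\mapsto a_\fn(\ff)\bigr)=0$.

2) The integer $\Lambda(\sigma^*)$ is odd.

3) We have $W_K\leq c_dZ_K$.
\end{proposition}

\begin{proof}
1) One of the classical components of $\ff$ is, up to a constant factor,
$$\sum_{\nu\in\fd^{-1},\ \nu\gg0}a_{\nu\fd}(\ff)\,e^{2\pi i\Tr(\nu z)} .$$
It is a cusp form of weight $2$ for the subgroup $\Gamma_0(\LL)$ of $\mathrm{SL}_2(O_K)$ (\cite[\S2]{Shimura}). This subgroup contains $\Gamma_0(2)$. Setting all $d$ variables equal therefore gives a cusp form of weight $2d$ on $\Gamma_0(2)$, whose $n$-th coefficient is $\sum_{\Tr\nu=n}a_{\nu\fd}(\ff)$. Now apply Lemma~\ref{vanish}.

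\smallskip
2) Since $d\geq 2$, each fractional ideal $\fa$ gives a holomorphic Hecke--Eisenstein series of weight~$2$,
$$\calE_\fa(z)=\kappa+\sum_{\nu\in\fa\fd^{-1},\ \nu\gg0}\sigma(\nu\fd\fa^{-1})\,e^{2\pi i\Tr(\nu z)}$$
(\cite{Siegel}, \cite[\S3]{Shimura}). It is modular for the matrices of $\mathrm{SL}_2(K)$ lying in
$\left(\begin{smallmatrix}O_K&\fa^{-1}\\ \fa&O_K\end{smallmatrix}\right)$.
The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ transforms it into $\Norm(\fa)^{-2}\calE_{\fa^{-1}}$.

Let $G=\sum G_nq^n$ be the diagonal restriction of $\calE_{O_K}-2\calE_\LL$. It has weight $2d$ on $\Gamma_0(2)$. As $\Norm(\LL)=2$, we have
$$G_0=-\kappa,\qquad G[0]=\kappa-\frac{2\kappa}{4}=\frac\kappa2,\qquad G_n=\sum_{\Tr\nu=n}\sigma^*(\nu\fd)\quad(n\geq1).$$
Since $\Lambda(\sigma^*)=\lambda(G)-\lambda_0G_0$, Lemma~\ref{vanish} gives
\begin{equation}\label{value}
\Lambda(\sigma^*)=\kappa\bigl(\lambda_0+(-1)^d\,2^{6N+d-1}\bigr).
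\end{equation}
By Lemma~\ref{parity}, the factor in brackets has $2$-adic valuation $3+r$. We conclude by \eqref{kappa}.

\smallskip
3) We have $W_K=\sum_{n=1}^N|\lambda_n|G_n$. Suppose first that $d=3$. Then $N=1$ and $Y^{-1}=q^{-1}-8+\cdots$, so $\lambda_1=1$ and $\lambda_0=-8$. By \eqref{value},
$$W_K=G_1=-264\kappa=33Z_K.$$

In general, let $H=\kappa+\sum_{n\geq1}s_nq^n$ be the diagonal restriction of $\calE_{O_K}$. It has weight $2d$ and level one, and $0\leq G_n\leq s_n$ for $n\geq1$.

If $d=5$, then $H=\kappa E_{10}$, so $s_1=264|\kappa|$ and $s_2=513\,s_1$. Here $N=2$ and $Y^{-2}=q^{-2}-16q^{-1}+\cdots$. Hence
$$W_K\leq16s_1+s_2=139656\,|\kappa|<4365\,Z_K.$$

For arbitrary $d$, put $t=d^{3/2}$. The identity $|H(i/t)|=t^{2d}|H(it)|$ gives
$$\sum_{n\geq1}s_ne^{-2\pi n/t}\leq(1+t^{2d})|\kappa|+t^{2d}\sum_{n\geq1}s_ne^{-2\pi nt}.$$
Since $\log d\leq\sqrt d$ and $t^2\geq8$, we have
$$\log(2t^{2d})\leq3t+\log2\leq2\pi(t-1/t).$$
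So the last term on the right of the previous inequality is at most half of its left side, and
$$\sum_{n\geq1}s_ne^{-2\pi n/t}\leq4d^{3d}|\kappa|.$$
For $n\leq d$ we have $e^{2\pi n/t}<86$, and thus $s_n\leq344\,d^{3d}|\kappa|$. With Lemma~\ref{size}, this yields
$$W_K\leq\tfrac{344}{99}\,137^{d-1}\,d^{3d}\,2^{-d}Z_K\leq(5d)^{3d}Z_K .$$
\end{proof}

\section{Proof of Theorem~\ref{condC}}

Suppose that $a_\fq(\ff)\in\fl$ for every prime $\fq\neq\LL$ of norm less than $D_K$. For these primes, $a_\fq(\ff)\equiv\sigma^*(\fq)\pmod\fl$. The sequences $a_{\fq^j}(\ff)$ and $\sigma^*(\fq^j)$ both satisfy
\begin{equation}\label{hecke}
y_0=1,\qquad y_{j+1}=y_1y_j-\Norm(\fq)\,y_{j-1},
\end{equation}
so they are congruent modulo $\fl$. Moreover $a_{\LL^j}(\ff)=\pm1$ and $\sigma^*(\LL^j)=1$.

By multiplicativity and \eqref{norms}, we obtain $a_{\nu\fd}(\ff)\equiv\sigma^*(\nu\fd)\pmod\fl$ for all $\nu\in\calN$. This contradicts parts 1) and 2) of Proposition~\ref{relation}. \qed

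\bigskip
{\large\textbf{Part 3. The modular method}}
\medskip

In this part, $p>4d$ is a prime and $(a,b,c)\in F_p(K)$ is a point with $abc\neq0$.

\section{The Frey curve}

The next lemma adapts the normalisation of \cite[Prop.~3]{Kraus} to odd class number. We write $\Delta_\fq$ for a minimal discriminant at $\fq$.

\begin{lemma}\label{frey}
The curve $y^2=x(x-a^p)(x+b^p)$ has a quadratic twist $E_0/K$ with the following properties.

1) $E_0$ is semistable, and $p\mid v_\fq(\Delta_\fq)$ for every $\fq\neq\LL$.

2) $E_0$ has multiplicative reduction at $\LL$, and $p\nmid v_\LL(\Delta_\LL)$.
\end{lemma}

\begin{proof}
Let $\fg$ be the fractional ideal generated by $a,b,c$. Since $h_K$ is odd, there are $\delta\in K^*$ and an ideal $\fm$ prime to $\LL$ such that $\delta\fg^p=\fm^2$. Put $(\alpha,\beta,\gamma)=(\delta a^p,\delta b^p,\delta c^p)$. As $O_K/\LL=\F_2$, exactly one of these three numbers has positive valuation at $\LL$. Permuting $a,b,c$ changes the curve by at most a quadratic twist, so we may suppose that it is $\beta$. Then $v_\LL(\beta)$ is a positive multiple of $p$.

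Let $U=(O_K/4O_K)^*$. Its elements of square $1$ are those congruent to $1$ modulo $2$, so $|U/U^2|=2^d$. If a unit is a square modulo $4$, its square root generates an extension unramified at all finite places, and this extension is trivial because $h_K^+$ is odd. The map $O_K^*/O_K^{*2}\to U/U^2$ is therefore injective, and hence bijective. After multiplying $\delta$ by a unit, we may assume that $-\alpha\equiv s^2\pmod 4$ for some $s\in O_K$ prime to $\LL$. Let
$$E_0 : y^2=x(x-\alpha)(x+\beta).$$
Its invariants are $c_4=16(\alpha^2+\alpha\beta+\beta^2)$ and $\Delta=16(\alpha\beta\gamma)^2$.

Let $\fq\neq\LL$. Dividing $\alpha,\beta,\gamma$ by a common square in $K_\fq$ makes them coprime integers whose valuations are divisible by $p$. This gives 1) at $\fq$.

At $\LL$, the substitution $(x,y)\mapsto(4x,8y+4sx)$ gives the model
$$y^2+sxy=x^3+\frac{\beta-\alpha-s^2}{4}\,x^2-\frac{\alpha\beta}{16}\,x .$$
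It is integral at $\LL$, since $v_\LL(\beta)>4d$. Its invariant $c_4$ is a unit, and its discriminant has valuation $2v_\LL(\beta)-8d$. This integer is positive and prime to $p$.
\end{proof}

\section{Irreducibility of $E_0[p]$}

We use the following two known results.

\begin{itemize}
\item[(O)] If an elliptic curve over a field of degree $d$ has a rational point of prime order $p$, then $p\leq(1+3^{d/2})^2$. This is Oesterl\'e's bound; see \cite{Derickx}.
\item[(P)] If $p>65(2d)^6$, then a point of $X_0(p)(K)$ which reduces to the cusp $\infty$ at every prime above $3$ is equal to $\infty$. This follows from Parent's theorem that the map from the $d$-th symmetric power of $X_0(p)$ to the winding quotient, which has rank $0$, is a formal immersion at $d\cdot\infty$ in characteristic $3$ (\cite{Parent}).
\end{itemize}

The argument below follows Momose's study of isogeny characters (\cite{Momose}). As in \cite{BD}, we evaluate these characters on rational primes, which keeps the bounds independent of $D_K$.

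\begin{lemma}\label{isogeny}
Suppose that $p>2^d+1$ and that $E_0[p]$ is reducible. Then there is a curve $E_1/K$, equal or $p$-isogenous to $E_0$, with a Galois-stable subgroup $C$ of order $p$ whose character $\theta$ is unramified at all finite places.
\end{lemma}

\begin{proof}
The two characters occurring in $E_0[p]$ are unramified at the primes not dividing $p$, because $E_0$ is semistable. Since the reduction at $\LL$ is multiplicative, one of them, say $\theta$, satisfies $\theta(\mathrm{Frob}_\LL)=\pm1$. It is the character of a subgroup $C$ of order $p$ of a curve $E_1$, which is either $E_0$ or its quotient by a stable subgroup.

Let $\fp\mid p$ have ramification index $e_\fp$ and residue degree $f_\fp$. On the inertia group at $\fp$, the character $\theta$ gives the action on a $(p-1)$-th root of an element of valuation $m_\fp$, where $0\leq m_\fp\leq e_\fp$. For good reduction, this follows from the classification of group schemes of order $p$ (\cite{TO}). For multiplicative reduction, $\theta$ is trivial or cyclotomic on inertia, and we take $m_\fp=0$ or $e_\fp$. By local class field theory, $\theta$ sends a local unit $x$ to $\Norm_{(O_K/\fp)/\F_p}(x)^{-m_\fp}$.

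Apply global reciprocity to the totally positive element $2$. We obtain
$$\pm1=\theta(\mathrm{Frob}_\LL)^d\equiv2^m\pmod p,\qquad\text{where}\quad m=\sum_{\fp\mid p}f_\fp m_\fp\leq d .$$
As $p>2^d+1$, this forces $m=0$. So $\theta$ is also unramified above $p$.
\end{proof}

\begin{proposition}\label{irred}
If $p>b_K$, then $E_0[p]$ is irreducible.
\end{proposition}

\begin{proof}
Suppose not. Since $b_K\geq2^d+1$, Lemma~\ref{isogeny} provides $E_1$, $C$ and $\theta$. We have $h_K^+=h_K$, so $\theta$ is a character of the class group. If $h_K=1$, then $\theta$ is trivial, which contradicts (O).

Assume $h_K>1$ and write $3O_K=\prod_{i=1}^g\fq_i^{e_i}$. Fix a prime of $\overline\Z$ above $p$. Then $\theta(\mathrm{Frob}_{\fq_i})$ is the reduction of an algebraic integer $\alpha_i$ of degree at most $2$, chosen as follows:
\begin{itemize}
\item if $E_1$ has good reduction at $\fq_i$, then $\alpha_i$ is an eigenvalue of Frobenius, of absolute value $\Norm(\fq_i)^{1/2}$;
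\item if the reduction is multiplicative and $C$ is the subgroup $\mu_p$ of the Tate curve, then $\alpha_i=\pm\Norm(\fq_i)$;
\item in the remaining case, $\alpha_i=\pm1$.
\end{itemize}
The product $\xi=\prod\alpha_i^{e_i}$ reduces to $1$, because $3O_K$ is principal. It has degree at most $2^g$, and its conjugates have absolute value at most $3^d$. If $\xi\neq1$, taking the norm of $\xi-1$ gives $p\leq(1+3^d)^{2^g}$, which is excluded.

So $\xi=1$, and every $\fq_i$ falls under the third case. The point $(E_1/C,E_1[p]/C)$ of $X_0(p)(K)$ then reduces to $\infty$ at every prime above $3$. This contradicts (P).
\end{proof}

\section{Level lowering and elimination of the newforms}

\begin{proposition}\label{elim}
If $E_0$ is modular and $E_0[p]$ is irreducible, then $p\leq W_K$.
\end{proposition}

\begin{proof}
Suppose that $p>W_K$. Since $p>4d$, all ramification indices above $p$ are less than $p-1$, and $K$ does not contain $\Q(\mu_p)^+$. Under these conditions, the level lowering theorem \cite[Th.~7]{FS} removes from the level of $E_0$ exactly the primes $\fq$ with $p\mid v_\fq(\Delta_\fq)$. By Lemma~\ref{frey}, we obtain a newform $\ff$ of parallel weight $2$ and level $\LL$, and a prime $\fp\mid p$ of $\Q_\ff$, such that $E_0[p]$ is the representation attached to $\ff$ modulo $\fp$.

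The central character of $\ff$ is unramified at the finite places, and a comparison of determinants shows that it is trivial modulo $\fp$. In particular $a_\LL(\ff)\equiv\varepsilon\pmod\fp$ for some $\varepsilon=\pm1$.

We define an integer-valued multiplicative function $A$ on the ideals of $O_K$. Put $A(\LL^j)=\varepsilon^j$. For a prime $\fq\neq\LL$, put
$$A(\fq)=\begin{cases}a_\fq(E_0)&\text{if $E_0$ has good reduction at }\fq,\\ a_\fq(E_0)\bigl(\Norm(\fq)+1\bigr)&\text{if $E_0$ has multiplicative reduction at }\fq,\end{cases}$$
and define $A(\fq^j)$ by the recurrence \eqref{hecke}. This function has three properties.

\smallskip
(i) \emph{For every $\fn$, we have $A(\fn)\equiv\sigma^*(\fn)\pmod2$.} Indeed, $E_0$ has a rational point of order $2$, so $A(\fq)$ and $\sigma^*(\fq)=\Norm(\fq)+1$ are both even for $\fq\neq\LL$.

\smallskip
(ii) \emph{For every $\fn$, we have $|A(\fn)|\leq\sigma^*(\fn)$.} Equality holds at the powers of a prime of multiplicative reduction. At a prime of good reduction, Hasse's bound gives
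$$|A(\fq^j)|\leq(j+1)\Norm(\fq)^{j/2}\leq\sum_{i=0}^j\Norm(\fq)^i.$$

(iii) \emph{For $\fn$ prime to $p$, we have $A(\fn)\equiv a_\fn(\ff)\pmod\fp$.} Indeed, for $\fq\nmid2p$ the module $E_0[p]$ is unramified at $\fq$, and the trace of Frobenius on it is $A(\fq)$ modulo $p$.

\smallskip
If $\nu\in\calN$ and a prime $\fq\neq\LL$ divides $\nu\fd$, then
$$\Norm(\fq)<\sigma^*(\nu\fd)\leq W_K<p.$$
So the ideals $\nu\fd$ are prime to $p$. By (iii) and Proposition~\ref{relation}, 1), the prime $p$ divides $\Lambda(A)$. By (i) and Proposition~\ref{relation}, 2), the integer $\Lambda(A)$ is odd, and so non-zero. By (ii), we have $|\Lambda(A)|\leq W_K<p$. This is a contradiction.
\end{proof}

\bigskip
{\large\textbf{Part 4. Theorems 1, 2 and 3}}

\section{Proof of Theorem~\ref{main}}

Assume that $p>b_K$. Then $p>4d$, and the curve $E_0$ of Lemma~\ref{frey} is defined. It is a quadratic twist of a modular curve, so it is modular. By Proposition~\ref{irred}, $E_0[p]$ is irreducible. Propositions~\ref{elim} and~\ref{relation} now give $p\leq W_K\leq c_dZ_K$. \qed

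\section{Proof of Theorem~\ref{cubic}}

The curves $F_5$, $F_7$ and $F_{11}$ have no non-trivial point over any cubic field (\cite[Th.~1]{KT}, \cite[Th.~5.1]{GR}). So suppose that $p\geq13$ and that $F_p(K)$ has a non-trivial point. Then $p>4d$ and $p>2^d+1$.

Every elliptic curve over a totally real cubic field is modular (\cite{DNS}). If $E_0[p]$ were reducible, then Lemma~\ref{isogeny} and the hypothesis $h_K^+=1$ would give an elliptic curve over $K$ with a rational point of order $2p\geq26$. But a torsion point over a cubic field has order at most $21$ (\cite{DEHMZ}). Proposition~\ref{elim} therefore applies, and $p\leq W_K=33Z_K$.

Finally, \eqref{ZK} gives $33Z_K\leq\frac{44}{4096}D_K^{3/2}<D_K^{3/2}/93$. \qed

\section{Proof of Theorem~\ref{tower}}

In $K=K_n$ the prime $2$ is totally ramified, and $h_K^+$ is odd by Weber's theorem (see \cite{FKS}). Every elliptic curve over $K$ is modular (\cite{Thorne}). So Theorem~\ref{main} applies.

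We have $D_K=(2d)^d/2$, and \eqref{ZK} gives
$$c_dZ_K\leq(5d)^{3d}\,16^{-d}\,(2d)^{3d/2}=\bigl(\tfrac{125}{128}\bigr)^d(2d)^{9d/2}.$$
The prime $3$ is inert in $K$, so $g=1$. Since $d\geq 4$, it follows that
$$b_K\leq\max\bigl\{65(2d)^6,\ (1+3^d)^2\bigr\}<(2d)^{9d/2}.$$
This proves the theorem. \qed

\bigskip
{\large\textbf{Part 5. Appendix}}

\section{The $2$-adic valuation of $\zeta_K(-1)$}

It remains to prove \eqref{kappa}. Statements of this kind go back to Brown (\cite{Brown}). We include a short proof based on Eichler's class number formula.

\begin{theorem}\label{zeta}
Under \textup{\textbf{(H)}}, we have $v_2\bigl(\zeta_K(-1)\bigr)=d-3-r$, where $r=v_2(d)$.
\end{theorem}

\subsection{Preliminary results}
Put $L=K(i)$. The second assertion of the next lemma extends \cite[Th.~5]{Kraus}.

\begin{lemma}\label{prelim}
1) Every totally positive unit of $K$ is a square.

2) The field $K$ contains $K_r$, and the $2$-power roots of unity in $L$ form a group of order $2^{r+2}$.

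3) The prime $\LL$ ramifies in $L$, and $h_L$ is odd.
\end{lemma}

\begin{proof}
1) The index of the squares in the group of totally positive units is a power of $2$. It equals $h_K^+/h_K$, which is odd.

2) Suppose that $K_j\subseteq K$ for some $j<r$. We have $K_{j+1}=K_j(\sqrt\varpi)$, where $\varpi=2+2\cos(\pi/2^{j+1})$ is a totally positive generator of the prime of $K_j$ above $2$. The ideal $\varpi O_K=\LL^{d/2^j}$ is a square. Since $h_K$ is odd, it is the square of a principal ideal. By 1), $\varpi$ is then a square in $K$. By induction, $K_r\subseteq K$. On the other hand $K_{r+1}\not\subseteq K$, because $2^{r+1}\nmid d$. The assertion on roots of unity follows.

3) The field $K$ has no quadratic extension unramified at all finite places, so $\LL$ ramifies in $L$. If $h_L$ were even, then $L$ would have an unramified quadratic extension $M$ which is Galois over $K$. The extension $M/K$ would be abelian of degree $4$. Its inertia field at $\LL$ would be a quadratic extension of $K$ unramified at all finite places, which is impossible.
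\end{proof}

\subsection{Proof of Theorem~\ref{zeta}}
Consider the totally definite quaternion algebra over $K$ whose discriminant is $\LL$ if $d$ is odd and $O_K$ if $d$ is even. Since $\Norm(\LL)-1=1$, Eichler's formula (\cite[Ch.~V, \S2]{Vigneras}) says that the class number of a maximal order equals
\begin{equation}\label{eichler}
2^{1-d}h_KZ_K+\frac12\sum_\Omega h(\Omega)\,m(\Omega)\Bigl(1-\frac1{w(\Omega)}\Bigr).
\end{equation}
Here $\Omega$ runs over the $O_K$-orders in CM quadratic extensions of $K$ such that $w(\Omega)=[\Omega^*:O_K^*]$ is greater than $1$, and $h(\Omega)$ is the class number of $\Omega$. The integer $m(\Omega)\in\{0,1,2\}$ is the product of the local optimal embedding numbers. We have $m(O_L)=1$, because $\LL$ ramifies in $L$.

The relative norm of a unit of $\Omega$ is totally positive, so it is a square by Lemma~\ref{prelim}. Hence $\Omega^*=\mu(\Omega)O_K^*$ and $w(\Omega)=|\mu(\Omega)|/2$, where $\mu(\Omega)$ is the group of roots of unity of $\Omega$. Let $\zeta\in L$ be a root of unity of order $2^{r+2}$. We compute the $2$-adic valuation of the contribution of each $\Omega$ to \eqref{eichler}, including the factor $1/2$.

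\begin{itemize}
\item Suppose that $\zeta\notin\Omega$. Then $v_2(w(\Omega))\leq r$, so the valuation is at least $-1-r$.
\item Suppose that $\zeta\in\Omega$ and $\Omega\neq O_L$. Since $\Omega$ contains $O_K[\zeta]$, its conductor is $\LL^j$ for some $j\geq1$. The index $[O_L^*:\Omega^*]$ is odd, so $h(\Omega)=2^jh_L/[O_L^*:\Omega^*]$ is even. As $v_2(w(\Omega))=r+1$, the valuation is again at least $-1-r$.
\item Suppose that $\Omega=O_L$. Then $h(\Omega)m(\Omega)$ is odd and $v_2(w(\Omega))=r+1$, so the valuation is exactly $-2-r$.
\end{itemize}

The number \eqref{eichler} is an integer, so its first term must also have valuation $-2-r$. Since $h_K$ is odd, we conclude that $v_2(Z_K)=d-3-r$. \qed

\end{document}
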